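\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Kalg}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}

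\title[Common torsion over arbitrary $p$-adic fields]{Common torsion points of formal groups \\ over arbitrary complete $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger showed that two distinct formal groups over the integers of a discretely valued $p$-adic field share only finitely many torsion points. We treat arbitrary complete $p$-adic fields, such as $\Cp$, where finiteness fails. If $F \neq G$ have finite height and $\delta_n$ is the proportion of points of $F[p^n]$ that are torsion for $G$, we prove that $\sum \delta_n^s$ converges for every $s>1$. The threshold $1$ is optimal, and Berger's theorem follows. When $F$ has algebraic Hodge--Tate periods, we also settle the case $s=1$, and thereby describe exactly the sets of torsion points that determine $F$.
\end{abstract}

\subjclass{11S31 (11S80; 14L05; 30G06)}
\keywords{Formal groups; torsion points; rigidity; unlikely intersections; Blaschke condition}

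\maketitle

\tableofcontents

\section*{Introduction}

Let $C$ be an algebraically closed extension of $\Qp$, complete for a real valuation $v$ with $v(p)=1$. Let $\OO_C$ be its ring of integers and $\MM_C$ the maximal ideal. In this paper, a formal group is a one-dimensional formal group law of finite height over $\OO_C$. We write $\Tors(F) \subset \MM_C$ for the torsion subgroup of a formal group $F$, and measure a subset $Z$ of $\Tors(F)$ by the proportions
\[ \delta_n(Z) = \frac{|Z \cap F[p^n]|}{|F[p^n]|}. \]
How large must $Z$ be for $F$ to be the only formal group whose torsion contains $Z$? Our main result locates the threshold.

\begin{thA}
Let $F$ be a formal group over $\OO_C$ and let $Z \subset \Tors(F)$.
\begin{enumerate}
\item If $\sum_n \delta_n(Z)^s = \infty$ for some $s>1$, then the only formal group $G$ over $\OO_C$ with $Z \subset \Tors(G)$ is $G=F$.
\item If $\sum_n \delta_n(Z) < \infty$, there is a formal group $G \neq F$ over $\OO_C$ with $Z \subset \Tors(G)$.
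\end{enumerate}
\end{thA}

Berger proved that $F=G$ as soon as $\Tors(F) \cap \Tors(G)$ is infinite, provided that $F$ and $G$ are defined over a complete discretely valued field with perfect residue field (theorem A of \cite{B}). Over such a field, an infinite Galois-stable set $Z$ satisfies $\limsup \delta_n(Z)>0$, so that (1) contains his theorem (see corollary \ref{discrete}). By (2), his statement is false over $\OO_{\Cp}$, for every $F$. Part (1) requires no field of definition and no Galois stability, and it applies to sets whose density decays like $n^{-1+\varepsilon}$.

As in \cite{B}, the underlying statement is a rigidity theorem for power series.

\begin{thB}
Let $F$ and $G$ be formal groups over $\OO_C$, and let $Z \subset \Tors(F)$ satisfy $\sum_n \delta_n(Z)^s = \infty$ for some $s>1$. Every $h \in X \cdot \OO_C\dcroc{X}$ with $h(Z) \subset \Tors(G)$ belongs to $\Hom(F,G)$.
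\end{thB}

Over a discretely valued field, and for $Z$ infinite, this is due to Hida \cite{H} when $F=G=\Gm$, to Berger when $F=G$, and to Serban when $h'(0) \neq 0$ (corollary 1.3 of \cite{S2}). Serban obtains it from a Manin--Mumford theorem for $p$-divisible formal groups. Further results in higher dimension are in \cite{S1,S3,ASS}. These works use a Galois group that fixes the coefficients of $h$, and the Noetherianity of the ring of power series. Neither is available over $\OO_C$.

Our proof of theorem B makes no use of Galois theory. It shares with Boxall's method, as used in \cite{S2}, the idea of comparing $h$ with its translates by torsion points. We combine Jensen's formula with a pigeonhole argument over many scales, of the kind familiar in additive combinatorics, to show that $h$ is nearly a homomorphism on large discs around points of $Z$. This forces a certain bounded power series to have too many zeroes.

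Theorems A and B leave out the exponent $s=1$. We reach it under a condition on $F$ alone. Let $K$ be a complete discretely valued extension of $\Qp$ with perfect residue field, and let $\Cp$ be the completion of $\Kalg$. The \emph{periods} of a formal group $F$ over $\OO_{\Cp}$ are the derivatives at $0$ of the homomorphisms $F \to \Gm$. We say that $F$ has \emph{algebraic periods} if the ratios of its nonzero periods lie in $\Kalg$. Groups of height one and Lubin--Tate groups are examples. Call $Z \subset \MM_{\Cp}^d$ \emph{Zariski dense} if no nonzero element of $\OO_{\Cp}\dcroc{X_1,\dots,X_d}$ vanishes on $Z$.

\begin{thC}
Let $F$ be a formal group over $\OO_{\Cp}$ with algebraic periods.
\begin{enumerate}
\item A subset $Z$ of $\Tors(F)$ lies in the torsion of no other formal group over $\OO_{\Cp}$ if and only if $\sum_n \delta_n(Z)=\infty$.
\item Let $G$ be any formal group over $\OO_{\Cp}$, and let $h \in \OO_{\Cp}\dcroc{X_1,\dots,X_d}$ with $h(0)=0$ map a Zariski dense subset of $\Tors(F)^d$ into $\Tors(G)$. Then $h = h_1(X_1) \oplus_G \cdots \oplus_G h_d(X_d)$ with $h_i \in \Hom(F,G)$.
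\end{enumerate}
\end{thC}

We have not been able to remove the hypothesis on the periods from theorem C.

\section{Formal groups}
\label{fgsec}

Fix a formal group $F(X,Y) = X \oplus Y$ and let $q=|F[p]|$. We also fix $\eta \in (0,1/4)$. The letter $c$ stands for a constant $\geq 1$ that depends only on $F$ and $\eta$ and may change at each occurrence; numbered constants keep their values. We write $\log$ for the real logarithm in base $p$, $\Log$ for the $p$-adic logarithm on $1+\MM_C$, and $\Log_F$ for the logarithm of $F$. The series $\Log_F'$ is a unit of $\OO_C\dcroc{X}$, and the derivation $\partial = \Log_F'(X)^{-1} \, d/dX$ commutes with translations. We have $v(x \ominus y) = v(x-y)$ for $x,y \in \MM_C$.

The series $[p](X) = \sum a_i X^i$ has Weierstrass degree $q$ and maps $\MM_C$ onto itself. Choose a rational $r_0 \in (0,1]$ with $q r_0 < v(a_i)$ for all $i<q$. Then $v([p](x)) = q v(x)$ if $v(x) \leq r_0$, and $v([p](x)) \geq q r_0$ otherwise. For $n \geq 0$, put
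\[ r_n = r_0 q^{-n}, \qquad D_n = \{ x \in C : v(x) \geq r_n \}, \qquad H_n = D_n \cap \Tors(F). \]
The sets $D_n$ and $H_n$ are groups under $\oplus$, and $D_{n+1} = [p]^{-1}(D_n)$. The group $H_0$ is finite, since $\Log_F$ vanishes on it. If $p^e$ kills $H_0$, we therefore have
\[ [p](D_{n+1}) = D_n, \qquad |H_n| = |H_0| \, q^n, \qquad F[p^n] \subset H_n \subset F[p^{n+e}]. \]
It follows that
\begin{equation}
\label{valtors}
q^{-n}/c \leq v(z) \leq c q^{-n} \quad \text{if $z$ has order $p^n$, $n \geq 1$.}
\end{equation}
In particular, $\sum_n \delta_n(Z)<\infty$ is equivalent to the Blaschke condition $\sum_{z \in Z \setminus \{0\}} v(z) < \infty$.

Let $\Lambda_F$ be the group of \emph{characters} of $F$, namely the series $\tau \in 1 + X \cdot \OO_C\dcroc{X}$ with $\tau(X \oplus Y) = \tau(X)\tau(Y)$. They satisfy $\Log \tau = \tau'(0) \Log_F$.

\begin{prop}
\label{cartier}
Restriction to torsion points is an isomorphism from $\Lambda_F$ onto $\Hom(\Tors(F),\mu_{p^\infty})$.
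\end{prop}

\begin{proof}
This is Cartier duality (compare \S 4 of \cite{T}). The ring $\OO_C\dcroc{X}$ is the inverse limit of the finite free Hopf algebras $\OO_C\dcroc{X}/([p^n](X))$, and the Cartier duals of the corresponding group schemes, being finite, have the same points over $\OO_C$ and over $C$.
\end{proof}

Characters allow us to replace the target group by $\Gm$.

\begin{lemm}
\label{reduc}
Let $G$ be a formal group, let $\tau \neq 1$ be in $\Lambda_G$, and let $h \in \OO_C\dcroc{X_1,\dots,X_d}$ with $h(0)=0$. If $\Log(\tau \circ h)$ is a linear combination of the $\Log_F(X_i)$, then $h = h_1(X_1) \oplus_G \cdots \oplus_G h_d(X_d)$ with $h_i \in \Hom(F,G)$.
\end{lemm}

\begin{proof}
As $\tau'(0) \neq 0$, we can write $\Log_G \circ h = \sum b_i \Log_F(X_i)$. The restriction $h_i$ of $h$ to the $i$th axis satisfies $\Log_G \circ h_i = b_i \Log_F$, and so is a homomorphism. The two sides of the required identity then have the same image under $\Log_G$.
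\end{proof}

\section{Zeroes and finite differences}
\label{diffsec}

The \emph{density} of a set $S$ in a finite set $P$ is $|S \cap P|/|P|$. For $S \subset \Tors(F)$, let $\theta_j(S)$ be the largest density of $S$ in a coset of $H_j$.

If $f$ is holomorphic on $\MM_C$, let $v_j(f,z)$ be the minimum of $v(f(x))$ on the disc $z \oplus D_j$. If $f \neq 0$, let $\nu_j(f,z)$ be the number of zeroes of $f$ in this disc, with multiplicity. The theory of Newton polygons (Jensen's formula) gives, for $j \geq 1$,
\begin{equation}
\label{jensen}
(q-1) r_j \, \nu_{j-1}(f,z) \leq v_{j-1}(f,z) - v_j(f,z) \leq (q-1) r_j \, \nu_j(f,z).
\end{equation}
If moreover $f \in \OO_C\dcroc{X}$, then
\begin{equation}
\label{bounded}
r_j \, \nu_j(f,z) \leq v_j(f,z) \qquad \text{and} \qquad \sum_{j \geq 0} q^{-j} \nu_j(f,0) < \infty,
\end{equation}
the convergence coming from the left half of \eqref{jensen}.

\begin{lemm}
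\label{mean}
If $f \neq 0$ is holomorphic on $\MM_C$, $y \in \Tors(F)$ and $S \subset y \oplus H_n$, then
\[ \sum_{z \in S} \bigl( v_0(f,z) - v_n(f,y) \bigr) \leq c \, \nu_n(f,y) \sum_{j=1}^n \theta_j(S). \]
\end{lemm}

\begin{proof}
A given zero of $f$ lies in $z \oplus D_j$ for at most $\theta_j(S) |H_j|$ points $z$ of $S$. Hence $\sum_{z \in S} \nu_j(f,z) \leq \nu_n(f,y) \theta_j(S) |H_j|$ for $j \leq n$. Now sum the right half of \eqref{jensen} over $z$ and $j$, and use $r_j |H_j| = r_0 |H_0|$.
\end{proof}

For $\xi \in 1+\MM_C$, define two nonnegative integers
\[ \alpha(\xi) = \min \{ k \geq 0 : \xi^{p^k} \in 1+p^2 \OO_C \}, \qquad \beta(\xi) = \min \{ k \geq 0 : p^k \Log \xi \in p^2 \OO_C \}. \]
They measure how far $\xi$ is from $1$ and from $\mu_{p^\infty}$ respectively. We have $\beta \leq \alpha$, and raising $\xi$ to the power $p$ lowers each of them by $1$ unless it is $0$. For $b \geq 0$, the sets $\{\alpha \leq b\}$ and $\{\beta \leq b\}$ are subgroups of $1+\MM_C$, and $\{\beta=0\} = \mu_{p^\infty} \times \{\alpha=0\}$. If $v(\xi-1)=x$, then $v(\xi^p-1) \geq \min(px,x+1)$, with equality when $x<1/(p-1)$. Consequently
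\begin{equation}
\label{alphaval}
v(\xi-1) \geq p^{-\alpha(\xi)-1} \qquad \text{and} \qquad \alpha(\xi) \leq \max(0,-\log v(\xi-1)) + 2.
\end{equation}

Let $\UU$ be the multiplicative group of the $g \in \OO_C\dcroc{X}$ with $g(0) \in 1+\MM_C$. For $S \subset \MM_C$, let $\alpha(g,S)$ and $\beta(g,S)$ be the suprema of $\alpha$ and $\beta$ on $g(S)$. Thus
\[ \beta(g, z \oplus D_j) = \max\bigl(0, \lceil 2 - v_j(\Log g,z) \rceil \bigr). \]
For $t \in \MM_C$, put $\Delta_t g(X) = g(X \oplus t)/g(X) \in \UU$. The operators $\Delta_t$ commute, and
\begin{equation}
\label{cocycle}
\Delta_{t \oplus y} \, g = \Delta_t g \cdot \Delta_y g \cdot \Delta_t \Delta_y g.
\end{equation}
Since $\Delta_t g \equiv 1 \bmod t$, there is by \eqref{alphaval} an integer $c_1$ such that
\begin{equation}
\label{lip}
\alpha(\Delta_t g, \MM_C) \leq c_1 \max(j,1) \quad \text{for all $g \in \UU$ and $t \in D_j$.}
\end{equation}

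\begin{lemm}
\label{connected}
If $g \in \UU$ and $\beta(g,z \oplus D_m) \leq b$, then $\alpha(\Delta_y g(z)) \leq b$ for all $y \in D_m$.
\end{lemm}

\begin{proof}
We may assume that $b$ is an integer. On $z \oplus D_m$, the function $\exp(p^b \Log g)$ is holomorphic with values in $1+p^2\OO_C$. It has the same logarithmic derivative as $g^{p^b}$, so that their quotient is constant.
\end{proof}

The next lemma, an ultrametric inequality of Remez type, carries a bound from a sparse set of torsion points to a whole disc.

\begin{lemm}
\label{remez}
If $g \in \UU$, $n \geq 1$ and $S \subset H_n$ has density at least $\theta>0$, then
\[ \alpha(g,D_n) \leq \alpha(g,S) + \log(n/\theta) + c. \]
\end{lemm}

\begin{proof}
We may assume that $f=g-1$ is nonzero. Let $\varepsilon = v_n(f,0)$. By \eqref{bounded} we have $\nu_n(f,0) \leq c \varepsilon q^n$, so lemma \ref{mean} provides $z \in S$ with $v_0(f,z) \leq c n \varepsilon/\theta$. Since $f$ has integral coefficients, $v_0(f,z) \geq \min(r_0,v(f(z))) \geq p^{-\alpha(g,S)}/c$. Hence $\varepsilon \geq \theta p^{-\alpha(g,S)}/(cn)$, and we conclude by \eqref{alphaval}.
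\end{proof}

Define the \emph{defect} of $g \in \UU$ at $z$, at scale $m$, to be
\[ e_m(g,z) = \beta(g,z \oplus D_m) - \beta(g(z)) \geq 0. \]
A subset $Z$ of $H_n$, of density $\theta>0$, is called \emph{regular} if it satisfies the Frostman-type condition $\theta_j(Z) \leq \theta \, (n/j)^{1-\eta}$ for $1 \leq j \leq n$. On such a set, defects are small on average.

\begin{lemm}
\label{defect}
If $Z \subset H_n$ is regular, $g \in \UU$ and $1 \leq m \leq n/2$, then
\[ \frac{1}{|Z|} \sum_{z \in Z} e_m(g,z) \leq c + c \, (m/n)^\eta \beta(g,D_n). \]
\end{lemm}

\begin{proof}
Let $L = \Log g$ and $A = \beta(g,D_n)$. Let $W$ be the set of $z \in H_n$ with $v_m(L,z)<2$. It is a union of cosets of $H_m$, and the defect is zero on $H_n \setminus W$. We may assume that $W$ is nonempty. Let $M$ be the number of zeroes of $L$ in $W \oplus D_m$.

Each coset of $H_j$ is the union of $q$ cosets of $H_{j-1}$. Starting from $H_n$ and always passing to a coset whose disc contains the most of these $M$ zeroes, we find $w \in W$ with $\nu_j(L,w) \geq q^{j-n} M$ for $m \leq j \leq n$. By \eqref{jensen},
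\[ A \geq v_m(L,w) - v_n(L,w) \geq (n-m) q^{-n} M/c, \]
so that $M \leq c A q^n/n$. Applying lemma \ref{mean} in each coset of $H_m$ contained in $W$ gives
\[ \sum_{z \in Z \cap W} \bigl( v_0(L,z) - v_m(L,z) \bigr) \leq c M \sum_{j=1}^m \theta \, (n/j)^{1-\eta} \leq c A \, (m/n)^\eta |Z|. \]
Finally $\beta(g,z \oplus D_0) \leq \beta(g(z)) + c_1$ by \eqref{lip}, whence $e_m(g,z) \leq v_0(L,z) - v_m(L,z) + c$.
\end{proof}

With $n$ understood, we measure the second differences of $g$ by
\[ \gamma_{l,m}(g) = \sup \{ \alpha(\Delta_t \Delta_y g(x)) : t \in D_l,\ y \in D_m,\ x \in D_n \}, \]
which is an integer by \eqref{lip}. The following proposition is the combinatorial core of the paper.

\begin{prop}
\label{scales}
Let $1 \leq l \leq m \leq n$ and $k \geq 1$ be integers, and let $E \geq 0$. Let $g \in \UU$, and let $Y \subset H_n$ be a set of density at least $2^{3-k}$ with $\beta(g,Y)=0$. Suppose that for each $t \in H_l$, at most $|Y|/(16k)$ points $z \in Y$ satisfy $e_m(\Delta_t g,z) > E$. Then
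\[ \gamma_{l,m}(g) \leq kE + ck(k+\log n). \]
\end{prop}

\begin{proof}
Write $\gamma_j = \gamma_{j,m}(g)$ and $\lambda = k + \log n$. We have $\gamma_0 \leq c$. For fixed $x$ and $y$, the function $t \mapsto \Delta_t \Delta_y g(x)$ belongs to $\UU$. Lemma \ref{remez}, applied to it and to $H_j \subset H_{j+1}$, gives
\begin{equation}
\label{nojump}
\gamma_{j+1} \leq \gamma_j + c\lambda \qquad (0 \leq j < l).
\end{equation}
We show that each substantial increase of $\gamma_j$ costs a factor $2$ in density.

\emph{Step 1.} Let $Y'$ be the set of $z \in Y$ such that $Y$ has density at least $2^{2-k}$ in $z \oplus H_j$ for all $0 \leq j \leq n$. The maximal cosets in which $Y$ has density less than $2^{2-k}$ are disjoint and cover $Y \setminus Y'$, so that $|Y'| \geq |Y|/2$.

Let $z \in Y'$ and $j \leq l$. By \eqref{cocycle}, $t \mapsto \Delta_t g(z)$ is a homomorphism from $H_j$ to $(1+\MM_C)/\{\beta \leq \gamma_j\}$. Its kernel contains every $t$ with $z \oplus t \in Y$. Its image is thus a $p$-group of order at most $2^k$, and is killed by $p^k$. Since $\beta(g(z))=0$, we obtain
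\begin{equation}
\label{thick}
\beta(g,Y' \oplus H_j) \leq \gamma_j + k.
\end{equation}

\emph{Step 2.} For $0 \leq i<j \leq l$, let $d_{i,j}(z)$ be the density of $Y' \oplus H_i$ in $z \oplus H_j$. We claim that there is a constant $c_2$ such that, if the mean of $d_{i,j}$ on $Y'$ is at least $1/(4k)$, then $\gamma_j \leq \gamma_i + E + c_2 \lambda$.

Among the pairs $(z,t) \in Y' \times H_j$, a proportion at least $1/(4k)$ satisfy $z \oplus t \in Y' \oplus H_i$, and hence $\beta(\Delta_t g(z)) \leq \gamma_i + k$ by \eqref{thick}. A proportion at most $1/(8k)$ satisfy $e_m(\Delta_t g,z)>E$. By lemma \ref{connected}, a proportion at least $1/(8k)$ therefore satisfy
\[ \alpha(\Delta_t \Delta_y g(z)) \leq \gamma_i + k + E \quad \text{for all $y \in D_m$.} \]
So there is a set $T \subset H_j$ of density at least $1/(16k)$ such that, for each $t \in T$, this holds for at least $|Y'|/(16k)$ points $z$. Lemma \ref{remez} in the variable $z$ gives $\alpha(\Delta_t \Delta_y g(x)) \leq \gamma_i + E + c\lambda$ for $t \in T$, $y \in D_m$ and $x \in D_n$. The same lemma in the variable $t$, applied to $T \subset H_j$, proves the claim.

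\emph{Step 3.} Put $j_0=0$, and let $j_{i+1}$ be the least $j \leq l$ with $\gamma_j > \gamma_{j_i} + E + c_2\lambda$, as long as there is one. By \eqref{nojump}, $\gamma_{j_{i+1}} \leq \gamma_{j_i} + E + c\lambda$. If the sequence stops before $j_k$ is defined, then $\gamma_l \leq c + k(E+c\lambda)$, as required.

Suppose that $j_0 < \dots < j_k$ are all defined. By step 2, each $d_{j_i,j_{i+1}}$ has mean less than $1/(4k)$ on $Y'$, and so exceeds $1/2$ on at most $|Y'|/(2k)$ points. The set $Y'' \subset Y'$ on which these $k$ functions are all at most $1/2$ therefore has density at least $2^{1-k}$ in $H_n$. On the other hand, $|Y'' \oplus H_{j_i}| \leq |Y'' \oplus H_{j_{i+1}}|/2$ for each $i<k$, so that $Y''$ has density at most $2^{-k}$. This is a contradiction.
\end{proof}

\section{Rigidity and unlikely intersections}
\label{mainsec}

For $g \in \UU$, the series $\partial^2 \Log g = \partial(\partial g/g)$ belongs to $\OO_C\dcroc{X}$. We begin by showing that it must be very small near some point of a regular set on which $g$ is torsion.

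\begin{prop}
\label{local}
There is an integer $n_0$, depending only on $F$ and $\eta$, with the following property. Let $n \geq n_0$, let $Z \subset H_n$ be regular of density $\theta \geq n^{\eta-1}$, and let $g \in \UU$ satisfy $g(Z) \subset \mu_{p^\infty}$. Then $v_0(\partial^2 \Log g,z) \geq \theta^{1+\eta} n/c$ for some $z \in Z$.
\end{prop}

\begin{proof}
Let $k$ be the least positive integer with $2^k \geq \max(128, 4c_1/r_0) \, k/\theta$. Then
\begin{equation}
\label{choicek}
\theta/(16k) \geq 2^{3-k}, \qquad k 2^{-k} c_1 \leq r_0 \theta/4, \qquad k \leq c \log(2/\theta) \leq c \log n.
\end{equation}
We apply proposition \ref{scales} first to powers of the series $\Delta_t g$, in order to bound their defects, and then to $g$ itself.

\emph{Step 1: a contraction.} Let $u \in \UU$ be such that $\beta(u,Y)=0$ for some $Y \subset Z$ with $|Y| \geq |Z|/(16k)$. Put
\[ A(m) = \sup \{ \alpha(\Delta_y u(x)) : y \in D_m,\ x \in D_n \}. \]
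Let $1 \leq m \leq n/2$ and $t \in H_m$. By lemma \ref{defect} and Markov's inequality, $e_m(\Delta_t u,z)$ exceeds $ck^2 (1 + (m/n)^\eta A(m))$ for at most $|Z|/(16k)^2 \leq |Y|/(16k)$ points $z \in Z$. Proposition \ref{scales}, with $l=m$, then gives
\[ \gamma_{m,m}(u) \leq c_3 k^3 (m/n)^\eta A(m) + c (\log n)^4 \]
for a constant $c_3 \geq 1$. We set
\[ m_0 = \lfloor n \, (2c_3k^3)^{-1/\eta} \rfloor, \qquad l = \lfloor m_0/(2c_1k) \rfloor, \qquad m_1 = m_0 - k c_1 l. \]
If $n_0$ is large enough, then $1 \leq l \leq m_1 \leq m_0 \leq n/2$ and
\begin{equation}
\label{sizel}
l \geq n/(c k^{1+3/\eta}).
\end{equation}

Assume in addition that $\alpha(u,\MM_C) \leq c_1 l$, and let $c_1 l \leq m \leq m_0$. For $x \in D_n$, the map $y \mapsto \Delta_y u(x)$ is by \eqref{cocycle} a homomorphism from $D_m$ to $(1+\MM_C)/\{\alpha \leq \gamma_{m,m}(u)\}$. Its values are killed by $p^{c_1 l}$, so it is trivial on $[p^{c_1 l}](D_m) = D_{m-c_1l}$. Hence
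\[ A(m-c_1 l) \leq \gamma_{m,m}(u) \leq A(m)/2 + c (\log n)^4. \]
Starting from $A(m_0) \leq c_1 l$ and iterating $k$ times, we get
\begin{equation}
\label{contract}
A(m_1) \leq E, \qquad \text{where } E = 2^{-k} c_1 l + c (\log n)^4.
\end{equation}

\emph{Step 2: the second differences of $g$.} Let $t \in H_l$. Let $a \geq 0$ be the least integer such that $\beta(\Delta_t g(z)) \leq a$ for at least $|Z|/(16k)$ points $z \in Z$. By \eqref{lip}, the series $u = (\Delta_t g)^{p^a}$ satisfies both assumptions of step 1. Thus \eqref{contract} gives $\alpha(\Delta_y \Delta_t g(x)) \leq a+E$ for all $y \in D_{m_1}$ and $x \in D_n$.

It follows that $e_{m_1}(\Delta_t g,z) \leq E$ for every $z \in Z$ with $\beta(\Delta_t g(z)) \geq a$. By the minimality of $a$, this leaves out fewer than $|Z|/(16k)$ points of $Z$. We can therefore apply proposition \ref{scales} to $g$ with $Y=Z$. In view of \eqref{choicek}, the integer $b = \gamma_{l,m_1}(g) + k$ satisfies
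\begin{equation}
\label{sizeb}
b \leq r_0 \theta l/4 + c (\log n)^5.
\end{equation}

\emph{Step 3: removing a character.} By passing repeatedly to a densest subcoset, choose $z \in Z$ such that $Z$ has density at least $\theta$ in $z \oplus H_j$ for all $0 \leq j \leq n$. The map $t \mapsto \Delta_t g(z)$ is a homomorphism on $H_l$ modulo $\{\alpha \leq \gamma_{l,m_1}(g)\}$. Modulo $\{\beta \leq \gamma_{l,m_1}(g)\}$, its kernel has index at most $1/\theta \leq 2^k$, so that $\beta(\Delta_t g(z)) \leq b$ for all $t \in H_l$. Consequently $t \mapsto \Delta_t g(z)^{p^b}$ defines a homomorphism
\[ H_l \to \{\beta=0\}/\{\alpha=0\} = \mu_{p^\infty}. \]
It extends to $\Tors(F)$ because $\mu_{p^\infty}$ is divisible, and so comes from some $\tau \in \Lambda_F$ by proposition \ref{cartier}. The series $w(X) = (g(z \oplus X)/g(z))^{p^b}/\tau(X)$ lies in $\UU$ and satisfies $\alpha(w,H_l)=0$. By lemma \ref{remez}, $\alpha(w,D_l) \leq \log n + c$. Since $\Log g(z)=0$, the function
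\[ f(X) = p^{-b} \Log w(X) = \Log g(z \oplus X) - p^{-b} \tau'(0) \Log_F(X) \]
satisfies $v_l(f,0) \geq -b - \log n - c$.

We have $\partial^2 f(X) = (\partial^2 \Log g)(z \oplus X)$, so we may assume that $f \neq 0$. As $f$ vanishes on $Z \ominus z$, we have $\nu_j(f,0) \geq \theta q^j$ for $j \leq l$, and \eqref{jensen} gives $v_0(f,0) \geq v_l(f,0) + r_0 \theta l/2$. Applying $\partial$ lowers $v_0(\cdot,0)$ by at most $r_0$. Together with \eqref{sizeb}, this yields
\[ v_0(\partial^2 \Log g,z) \geq r_0 \theta l/4 - c (\log n)^5. \]
By \eqref{choicek} and \eqref{sizel}, $\theta l \geq n^\eta/(c (\log n)^{1+3/\eta})$, so the right-hand side is at least $r_0 \theta l/8$ if $n_0$ is large. We conclude by \eqref{sizel}, since $k^{1+3/\eta} \leq c \theta^{-\eta}$.
\end{proof}

We can now prove theorem B, in its contrapositive form.

\begin{theo}
\label{rigid}
Let $G$ be a formal group and let $h \in X \cdot \OO_C\dcroc{X}$ with $h \notin \Hom(F,G)$. Then the set $Z = \{ z \in \Tors(F) : h(z) \in \Tors(G) \}$ satisfies $\sum_n \delta_n(Z)^s<\infty$ for every $s>1$.
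\end{theo}

\begin{proof}
Take $\tau \neq 1$ in $\Lambda_G$, and put $g = \tau \circ h$ and $\varphi = \partial^2 \Log g \in \OO_C\dcroc{X}$. Then $g(Z) \subset \mu_{p^\infty}$, and $\varphi \neq 0$ by lemma \ref{reduc}. Let $\rho_N$ be the density of $Z$ in $H_N$, and let $\kappa = 1+3\eta$. We prove that for all large $N$,
\begin{equation}
\label{dicho}
\rho_N < N^{4\eta-1} \qquad \text{or} \qquad \rho_N^\kappa \leq c \, q^{-N} \nu_N(\varphi,0).
\end{equation}
By \eqref{bounded}, $\sum \rho_N^s$ then converges for $s>1/(1-4\eta)$. Since $\delta_N(Z) \leq |H_0| \rho_N$ and $\eta$ is arbitrary, this gives the theorem.

For $V>0$, put
\[ Z(V) = \{ z \in Z \cap H_N : v_0(\varphi,z) \leq V \}, \qquad \Theta(V) = \max_{1 \leq j \leq N} \theta_j(Z(V)) \, (j/N)^{1-\eta}. \]
We first show that there is a constant $c_4 \geq 1$ such that, if $N^\eta \geq n_0$, then
\begin{equation}
\label{Theta}
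\Theta(V) \leq \max\bigl(N^{2\eta-1}, \, c_4 (V/N)^{1/\kappa}\bigr).
\end{equation}
Suppose that $\Theta = \Theta(V) > N^{2\eta-1}$. The maximum is attained on a coset $y \oplus H_n$, in which $Z(V)$ has density $\theta = \Theta \, (N/n)^{1-\eta}$. By maximality, $(Z(V) \ominus y) \cap H_n$ is regular. We have $\theta n^{1-\eta} > N^\eta$, so that $\theta \geq n^{\eta-1}$ and $n \geq n_0$. Proposition \ref{local}, applied to $g(y \oplus X)$, gives $V \geq \theta^{1+\eta} n/c$. Now $\theta n = \Theta N (n/N)^\eta$ and $\theta \geq \Theta$, while $\theta \leq 1$ forces $n/N \geq \Theta^2$. Hence $V \geq \Theta^\kappa N/c$, which proves \eqref{Theta}.

Assume now that $\rho = \rho_N \geq N^{4\eta-1}$, and put $V_0 = N (\rho/2c_4)^\kappa \geq N^\eta/c$. For $N$ large, we have $\rho/2 \geq N^{2\eta-1}$ and $V_0 \geq 2v_0(\varphi,0) \geq 2 v_N(\varphi,0)$. By \eqref{Theta},
\[ \Theta(2^i V_0) \leq 2^{i/\kappa} \rho/2 \qquad (i \geq 0). \]
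In particular, $Z(V_0)$ contains at most half of $Z \cap H_N$. The rest is the union of the sets $S_i = Z(2^{i+1}V_0) \setminus Z(2^iV_0)$ for $i \geq 0$. Lemma \ref{mean}, applied to $\varphi$ and $S_i$, gives
\[ 2^{i-1} V_0 \, |S_i| \leq c \, \nu_N(\varphi,0) \sum_{j=1}^N \Theta(2^{i+1}V_0) (N/j)^{1-\eta} \leq c \, \nu_N(\varphi,0) \, N \rho \, 2^{i/\kappa}. \]
Since $\kappa>1$, we can sum the resulting bounds for $|S_i|$, and we find $\rho q^N \leq c \, \nu_N(\varphi,0) N \rho/V_0$. This is the second alternative of \eqref{dicho}.
\end{proof}

Part (1) of theorem A is the case $h(X)=X$ of theorem B, because $X \in \Hom(F,G)$ means that $F=G$. Part (2) is contained in the next proposition. The existence of bounded functions with prescribed zeroes goes back to Lazard \cite{Laz}; we include a direct construction.

\begin{prop}
\label{sharp}
If $Z \subset \Tors(F)$ and $\sum_n \delta_n(Z)<\infty$, there exists $h \in X + X^2 \OO_C\dcroc{X}$ with $h \neq X$ that fixes every point of $Z$. The series $h$ is not an endomorphism of $F$, and the formal group $G = h \circ F \circ h^{\circ -1}$ satisfies $G \neq F$ and $Z \subset \Tors(G)$.
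\end{prop}

\begin{proof}
For $n \geq 1$, let $P_n = \prod (1-X/z)$, where $z$ runs through the points of $Z$ of order $p^n$. Let $R_n$ be the truncation of the series $1/P_n$ in degrees less than $n$. By \eqref{valtors}, the coefficients of $P_n$ have valuation at least $-c\delta_n(Z)$, and those of $R_n$ at least $-cnq^{-n}$. These bounds are summable and $P_nR_n \equiv 1 \bmod X^n$. Hence $B = \prod_n P_n R_n$ converges $X$-adically to a bounded series with $B(0)=1$. For each $n$, it is the product of $P_n$ and a bounded series, so it vanishes on $Z \setminus \{0\}$.

Take $h = X + p^a X^2 B$ with $a$ large. The only endomorphism of $F$ with derivative $1$ at $0$ is $X$, so $h \notin \End(F)$ and $G \neq F$. Finally, $\Tors(G) = h(\Tors(F))$ contains $Z$.
\end{proof}

For instance, $Z$ may have $\lceil q^n/(n \log^2 n) \rceil$ points of order $p^n$ for every large $n$. Theorems A(1) and B are therefore false for every $s<1$, whatever $F$ is. We end this section by recovering the one-variable results of \cite{B}.

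\begin{coro}
\label{discrete}
Let $F$, $G$ and $h \in X \cdot \OO_C\dcroc{X}$ have coefficients in a complete discretely valued subfield $K$ of $C$. If $h$ maps infinitely many points of $\Tors(F)$ into $\Tors(G)$, then $h \in \Hom(F,G)$. In particular, $F=G$ if $\Tors(F) \cap \Tors(G)$ is infinite.
\end{coro}

\begin{proof}
The set $Z$ of theorem \ref{rigid} is stable under $\Gal(\Kalg/K)$. By \eqref{valtors}, a point of order $p^n$ has at least $q^n/(c e_K)$ conjugates, where $e_K$ is the absolute ramification index of $K$. Hence $\delta_n(Z) \geq 1/(ce_K)$ for infinitely many $n$.
\end{proof}

\section{Refinements and perspectives}
\label{beyondsec}

\subsection{Algebraic periods}
We now take $C=\Cp$, with $K$ as in the introduction. By proposition \ref{cartier}, the periods $\tau'(0)$, for $\tau \in \Lambda_F$, form a free $\Zp$-module whose rank is the height of $F$. If $\End(F)$ has the same rank, they span a line over the field $\End(F)[1/p] \subset \Kalg$, so that $F$ has algebraic periods. This accounts for the examples of the introduction.

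Theorem B of \cite{SW} states that $p$-divisible groups over $\OO_{\Cp}$ are equivalent to pairs $(T,W)$, where $T$ is a finite free $\Zp$-module and $W$ is a subspace of $T \otimes \Cp(-1)$; full faithfulness is credited there to Fargues. For the group $F$, we have $T(-1) = \Hom(\Lambda_F,\Zp)$, and $W$ is the line spanned by $\tau \mapsto \tau'(0)$. We need the following case of full faithfulness.

\begin{theo}[Fargues, Scholze--Weinstein]
\label{FSW}
Let $F_1$ and $F_2$ be formal groups and let $\iota : \Lambda_{F_2} \to \Lambda_{F_1}$ be $\Zp$-linear. If there is $a \in \Cp$ with $\iota(\tau)'(0) = a \tau'(0)$ for all $\tau$, then there is $u \in \Hom(F_1,F_2)$ with $\tau \circ u = \iota(\tau)$ for all $\tau$.
\end{theo}

The proof of theorem C adapts Berger's idea of letting a Galois element act on torsion points through a power series; for algebraic tori, this idea appears in \cite{Lan}. Here the Galois element also moves $F$ and $h$. For Lubin--Tate groups, the resulting twisted action is the one studied by Schneider and Teitelbaum \cite{ST}.

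\begin{proof}[Proof of theorem C]
We start with (2). Fix $\tau_0 \neq 1$ in $\Lambda_F$, and put $\Omega = \tau_0'(0)$ and $\ell = \Log \tau_0 = \Omega \Log_F$. After a finite extension, we may assume that $K$ contains $\tau'(0)/\Omega$ for all $\tau \in \Lambda_F$. Let $\chi$ be the cyclotomic character, let $\sigma \in \Gal(\Kalg/K)$, and denote by a superscript $\sigma$ the action on coefficients.

The characters of $F^\sigma$ are the $\tau^\sigma$ with $\tau \in \Lambda_F$, and $\tau'(0) = (\Omega/\sigma(\Omega)) \cdot (\tau^\sigma)'(0)$. By theorem \ref{FSW}, there is $u \in \Hom(F,F^\sigma)$ with $\tau^\sigma \circ u = \tau$ for all $\tau$. Put $w = u \circ [\chi(\sigma)]$, so that $\ell^\sigma \circ w = \chi(\sigma) \ell$. For $z \in \Tors(F)$, we have
\[ \tau^\sigma(\sigma(z)) = \sigma(\tau(z)) = \tau(z)^{\chi(\sigma)} = \tau^\sigma(w(z)). \]
Characters separate the torsion points of $F^\sigma$, and hence $\sigma(z) = w(z)$.

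Let $g$ be the composite of $h$ with a nontrivial character of $G$. If $z \in \Tors(F)^d$ and $h(z) \in \Tors(G)$, then $g(z) \in \mu_{p^\infty}$, and so $g^\sigma(w(z_1),\dots,w(z_d)) = \sigma(g(z)) = g(z)^{\chi(\sigma)}$. By Zariski density, we have in $\OO_{\Cp}\dcroc{X_1,\dots,X_d}$ the identity
\[ g^\sigma(w(X_1),\dots,w(X_d)) = g(X_1,\dots,X_d)^{\chi(\sigma)}. \]
Expand $\Log g$ as a formal series $\sum_I a_I \, \ell(X_1)^{i_1} \cdots \ell(X_d)^{i_d}$. Taking logarithms in the identity, we get $\sigma(a_I) = \chi(\sigma)^{1-|I|} a_I$ for all $\sigma$. By Tate's theorem (\S 3.3 of \cite{T}), $\Cp(j)^{\Gal(\Kalg/K)} = 0$ for $j \neq 0$. Thus $a_I=0$ unless $|I|=1$, and (2) follows from lemma \ref{reduc}.

For (1), suppose that $\sum_n \delta_n(Z) = \infty$. Since $F[p^n] \subset D_n$, the set $Z$ is Zariski dense by \eqref{bounded}, and we apply (2) to $h(X)=X$. The converse is proposition \ref{sharp}.
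\end{proof}

\subsection{The exponent one in general}
It is natural to expect theorem C to hold for every formal group over every $\OO_C$. In one variable, the only sets that remain undecided are those for which $\sum_n \delta_n(Z)$ diverges while $\sum_n \delta_n(Z)^s$ converges for all $s>1$, as happens when $\delta_n(Z)$ is of the order of $1/n$. The method of \S\ref{mainsec} loses logarithmic factors, in lemma \ref{remez} and proposition \ref{scales}, and does not reach them. Can such a set lie in the torsion of two distinct formal groups? Over $\OO_{\Cp}$, theorem C shows that neither group could have algebraic periods.

\begin{thebibliography}{ASS23}

\bibitem[ASS23]{ASS}
R.~Abdellatif, M.~A. Sarkar and A.~A. Shaikh, \emph{Rigidity and unlikely intersection for higher-dimensional formal groups}, arXiv:2306.01759.

\bibitem[Ber18]{B}
L.~Berger, \emph{Rigidity and unlikely intersections for formal groups}, arXiv:1811.05824.

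\bibitem[Hid14]{H}
H.~Hida, \emph{Hecke fields of Hilbert modular analytic families}, Contemp. Math. \textbf{614}, Amer. Math. Soc., 2014, 97--137.

\bibitem[Lan65]{Lan}
S.~Lang, \emph{Division points on curves}, Ann. Mat. Pura Appl. (4) \textbf{70} (1965), 229--234.

\bibitem[Laz62]{Laz}
M.~Lazard, \emph{Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet}, Publ. Math. IH\'ES \textbf{14} (1962), 47--75.

\bibitem[ST01]{ST}
P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001), 447--481.

\bibitem[SW13]{SW}
P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013), 145--237.

\bibitem[Ser18]{S1}
V.~Serban, \emph{An infinitesimal $p$-adic multiplicative Manin--Mumford conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 393--408.

\bibitem[Ser21a]{S2}
V.~Serban, \emph{On $p$-adic versions of the Manin--Mumford conjecture}, Int. Math. Res. Not. (2021), rnab136; arXiv:2007.02069.

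\bibitem[Ser21b]{S3}
V.~Serban, \emph{Unlikely intersections on the $p$-adic formal ball}, arXiv:2107.06610.

\bibitem[Tat67]{T}
J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\end{thebibliography}

\end{document}
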